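\documentstyle[preprint,tighten,aps]{revtex}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{{\rm tr}}
\begin{document}

\title{Quantum Cryptographic Networks at the Entanglement-Breaking Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the network of Biham, Huttner and Mor, users deposit single qubits
at an untrusted center, which later correlates them on request.
We determine how much noise such a network can tolerate.
Users who prepare any four non-coplanar pure qubit states can obtain a
key at a positive rate, secure against general attacks, if and only if
none of their links to the center is entanglement breaking.
Users with quantum computers can do no better.
For depolarizing noise the limit is an error rate of $1/3$ on each link,
while a center that measures pairs of qubits cannot exceed $21.1\%$.
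The scheme rests on codes whose two codewords are mixtures of product
states, and from which the center can still decode an almost perfect qubit.
The same limit holds for coherent states, for conference keys and for
networks of many centers.
\end{abstract}

\section{Introduction and motivation}

A cryptographic network is most useful when its users need little
equipment and do not have to trust its operator.
Biham, Huttner and Mor~\cite{BHM} proposed a network with both properties.
Each user prepares qubits in random states and leaves them in the quantum
memory of a center. When two users want a key, the center performs Bell
measurements on pairs of their qubits. This time-reversed EPR scheme was
later proved secure~\cite{Inamori}. It became the basis of
measurement-device-independent key distribution~\cite{LCQ,BP}, including its
memory-assisted~\cite{Abruzzo,Panayi}, multi-user~\cite{Fu} and
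coherent-state~\cite{CVMDI,CVTF} versions.

The deposited qubits suffer noise during transmission, loading and
storage. We call the total noise that acts on a signal, before the center
can process it coherently, the {\em link} of that user.
An entanglement-breaking link, one that can be implemented by measuring
the signal and preparing a new one, gives no key~\cite{CLL}.
Every other qubit link allows entanglement distillation~\cite{HHH97},
so users with quantum computers can overcome it by running a
repeater~\cite{Briegel}. Users who only prepare states can {\em verify}
that a link is not entanglement breaking~\cite{RBL}.
Three obstacles stand in the way of using every such link for a key:
\begin{enumerate}
\item Classical processing of sifted data has a limited reach.
Advantage distillation~\cite{Maurer,GL,Chau} tolerates error rates up to
$20\%$ for BB84 and $27.6\%$ for the six-state scheme, and these values were
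recently shown to be optimal~\cite{SBE,MS,Shi}.
\item A measurement on pairs combines the noise of two links.
Two depolarizing links, each with error rate $21.2\%$, destroy all
entanglement between two qubits~\cite{MZ}, although neither is entanglement
breaking.
\item A quantum computer at the receiving end does not seem to help.
Shi {\em et al.}~\cite{Shi} showed that the limits $20\%$ and $27.6\%$
persist when one party holds a classical record in the prescribed bases
and the other is fully quantum. Their scheme reaches the entanglement
limit by using two-qubit gates at {\em both} ends.
\end{enumerate}

In this work we show that all three obstacles can be avoided.
The users still deposit independent random states. The center decodes a
block of signals from each user into one qubit before it correlates the
users. The users never disclose which states they prepared, so the
converses of Refs.~\cite{SBE,MS,Shi} do not apply.
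A key is then attainable exactly when no link is entanglement breaking.
Table~\ref{tab} compares this with the earlier limits.
Our result concerns the noise threshold. The rates we prove are positive but
extremely small.

\begin{table}
\caption{Limits for two equal depolarizing links with error rate $q$ and
visibility $v=1-2q$. The last column is the corresponding storage time in a
passive memory with $v=e^{-T/T_0}$. The first two rows follow from
Refs.~\protect\cite{Chau,SBE,MS,Shi}, since a Bell measurement leaves
visibility $v^2$.}
\label{tab}
\begin{tabular}{lccc}
Scheme & Condition & $q$ per link & $T/T_0$ \\ \hline
Four BB84 states, Bell measurement, sifting & $v^2>3/5$ & $11.3\%$ & $0.26$\\
Six states, Bell measurement, sifting & $v^2>1/\sqrt5$ & $16.6\%$ & $0.40$\\
Any measurement on pairs (upper bound) & $v^2>1/3$ & $21.1\%$ & $0.55$\\
This work (optimal) & $v>1/3$ & $33.3\%$ & $1.10$
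\end{tabular}
\end{table}

In Section~\ref{codes} we fix our notation and construct the codes.
In Section~\ref{network} we build a network from them and prove its security.
In Section~\ref{impl} we treat qubits and coherent states, and obtain the
exact threshold (Theorem~\ref{main}).
Section~\ref{www} extends it to many centers, and Section~\ref{summary}
lists what remains open.

\section{A time-reversed EPR scheme with separable codewords}
\label{codes}

A user has an {\em alphabet} of states $\sigma_s$, and draws each letter $s$
independently from a distribution $\mu$. For a string
$s=(s_1,\ldots,s_n)$ we write
$\sigma_s=\sigma_{s_1}\otimes\cdots\otimes\sigma_{s_n}$.
The link is a channel ${\cal N}$ that acts independently on each signal,
and we use the same symbol for its tensor powers.
We write $\ket{\Phi}=(\ket{00}+\ket{11})/\sqrt2$, and $X,Y,Z$ for the Pauli
operators.

In the scheme of Ref.~\cite{BHM}, a random preparation is equivalent to a
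measurement on a fictitious qubit $R$ that is entangled with the signal.
The Bell measurement at the center entangles the fictitious qubits of two
users, and the EPR scheme is recovered.
A repeater would replace the single signal by a block, in a joint state
\[
G=\sum_{x,y=0}^1\ket{x}\bra{y}_R\otimes G_{xy},
\]
and would let the center decode the block before the Bell measurement.
The codewords of the usual codes are entangled, and our users cannot
prepare them. However, the key comes from measuring $R$ in the $Z$ basis.
Only $G_{00}$ and $G_{11}$ have to be prepared. The block $G_{01}$ only has to
be tested, and a signed combination of product states is enough for a test.

We call an operator $T$ on $n$ signals {\em tame} if
\begin{equation}
T=\int f(s)\,\sigma_s\,d\mu^n(s)
\end{equation}
for a bounded complex function $f$, its {\em weight}.
We call it {\em preparable} if it has a bounded weight $f\ge0$.
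Both properties are preserved by tensor products.
If $T$ is Hermitian, the real part of a weight is again a weight.

Let $H=\sum\ket{x}\bra{y}\otimes H_{xy}$ be a positive operator on $R$ and
some signals, and let $\psi=(\psi_0,\psi_1)$ be two vectors in the output
space of the link. Define the $4\times4$ matrix
\begin{equation}
\Gamma(H,\psi)_{xa,yb}=\bra{\psi_a}{\cal N}(H_{xy})\ket{\psi_b}.
\end{equation}
This is the unnormalized state of $R$ and a qubit at the center, after the
center applies $D=\ket0\bra{\psi_0}+\ket1\bra{\psi_1}$. In particular it is
positive. After a rescaling of $\psi$, the operator $D$ is a contraction,
and so it is one branch of a measurement.

The pair $(G,\chi)$ is an {\em $\eta$-code} if $G$ is a state with tame
blocks, both $G_{00}$ and $G_{11}$ are preparable, and
$\Gamma=\Gamma(G,\chi)$ satisfies
\begin{equation}
\bra{\Phi}\Gamma\ket{\Phi}\ge(1-\eta)\,\tr\,\Gamma>0 .
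\end{equation}
A pair $(H,\psi)$ on one signal is a {\em seed} if the blocks of $H$ are
tame, $H_{00}$ is preparable, and $\Gamma=\Gamma(H,\psi)$ satisfies
\begin{equation}
|\Gamma_{00,11}|^2>\Gamma_{01,01}\,\Gamma_{10,10}. \label{seed}
\end{equation}
Vectors satisfying Eq.~(\ref{seed}) exist whenever the partial transpose of
$({\rm id}\otimes{\cal N})(H)$ on $R$ is not positive. Indeed, its
expectation in the vector $\ket0\ket{\psi_1}+\ket1\ket{\psi_0}$ is
$\Gamma_{01,01}+\Gamma_{10,10}+2\,{\rm Re}\,\Gamma_{00,11}$.
If this is negative, Eq.~(\ref{seed}) follows.

\begin{theorem}\label{codethm}
If an alphabet and a link have a seed, then they have an $\eta$-code for
every $\eta>0$.
\end{theorem}

The construction uses two repetition codes, with a change of basis between
them. The same order of steps appears in Refs.~\cite{SunED,Shi}, where the
change of basis requires gates at both ends.
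We replace it by a superposition with a very small amplitude $\delta$.
Such a superposition can be hidden in a mixture of product states, for the
reason that makes weakly polarized NMR states separable~\cite{NMR}.
(Weak signals serve a different purpose in Ref.~\cite{ZW}.)
The second repetition then removes bit errors at a rate of order $\delta^2$
per copy, while it loses coherence at a much smaller rate.

\medskip\noindent{\em Proof.}
For two positive block operators, define $H\star H'$ by
$(H\star H')_{xy}=H_{xy}\otimes H'_{xy}$. It is positive, being the
restriction of $H\otimes H'$ to the span of $\ket{00}$ and $\ket{11}$ of
the two reference qubits. If we pair it with the vectors
$\psi_a\otimes\psi'_a$, its matrix $\Gamma$ is the entrywise product of
$\Gamma(H,\psi)$ and $\Gamma(H',\psi')$.

{\em Step 1: normalization.}
Add $\kappa\int\sigma_s\,d\mu$ to $H_{00}$, with $\kappa>0$ so small that
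Eq.~(\ref{seed}) still holds. Now $H_{00}$ has a weight that is everywhere at
least $\kappa$. Positivity of $\Gamma$ and $\Gamma_{00,11}\neq0$ imply
$\Gamma_{00,00}>0$, so we can rescale $\psi_0$ to get $\Gamma_{00,00}=1$.
Next replace $H_{xy}$ by $z^{x+y}H_{xy}$, with $z>0$, and rescale $\psi_1$ to
get $\Gamma_{00,11}=1$. These changes preserve Eq.~(\ref{seed}), so
$\Gamma_{01,01}\Gamma_{10,10}<1$. The two factors are proportional to
$z^{-2}$ and $z^2$. For a suitable $z$ we therefore have
\begin{equation}
\Gamma_{00,00}=\Gamma_{00,11}=1,\qquad
\Gamma_{01,01}\le t,\qquad \Gamma_{10,10}\le t,
\end{equation}
with $0<t<1$. Let $F$ bound the moduli of the weights of the four blocks.

{\em Step 2: first repetition.}
Take the $\star$-product of $m$ copies, with $\theta=t^m\le1/4$.
Its matrix $\Gamma$ is positive, so it is the Gram matrix
$\langle\gamma_{xa},\gamma_{yb}\rangle$ of four vectors. They satisfy
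\begin{equation}
\|\gamma_{00}\|^2=\langle\gamma_{00},\gamma_{11}\rangle=1,\qquad
\|\gamma_{01}\|^2\le\theta,\qquad\|\gamma_{10}\|^2\le\theta .
\label{gram}
\end{equation}

{\em Step 3: weak superposition.}
For $\delta>0$, set $A_{x0}=1$ and $A_{x1}=(-1)^x\delta$, and define
\begin{equation}
B_{xy}=\sum_{i,j=0}^1A_{xi}A_{yj}\,H_{ij}^{\otimes m},\qquad
\phi_a=\psi_0^{\otimes m}+(-1)^a\delta\,\psi_1^{\otimes m}.
\end{equation}
The operator $B$ is positive, since it is obtained by conjugating with $A$ on
$R$, and its blocks are tame. Each $B_{xx}$ has a real weight that is at least
$\kappa^m-(2\delta+\delta^2)F^m$. We choose $\delta$ so small that this is
nonnegative and that
\[
\Delta:=1+2\delta^2+\delta^4\|\gamma_{11}\|^2\le2 .
\]
Then $B_{00}$ and $B_{11}$ are both preparable.

The matrix $\Gamma(B,\phi)$ is the Gram matrix of the vectors
\[
w_{xa}=\gamma_{00}+(-1)^x\delta\,\gamma_{10}+(-1)^a\delta\,\gamma_{01}
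+(-1)^{x+a}\delta^2\gamma_{11}.
\]
Put $U_\pm=\gamma_{00}\pm\delta^2\gamma_{11}$ and
$V_\pm=\gamma_{10}\pm\gamma_{01}$. Then $w_{00}$ and $w_{11}$ are
$U_+\pm\delta V_+$, while $w_{01}$ and $w_{10}$ are $U_-\pm\delta V_-$.
Equation~(\ref{gram}) gives
\[
\|U_+\|^2=\Delta,\qquad\|U_-\|^2=\Delta-4\delta^2,\qquad
\|V_\pm\|^2\le4\theta .
\]
Any two vectors obey $\|U+V\|\,\|U-V\|\le\|U\|^2+\|V\|^2$ and
${\rm Re}\langle U+V,U-V\rangle=\|U\|^2-\|V\|^2$. Hence the three numbers
\[
C=|\langle w_{00},w_{11}\rangle|,\qquad
P=\|w_{00}\|\,\|w_{11}\|,\qquad Q=\|w_{01}\|\,\|w_{10}\|
\]
satisfy
\[
\Delta-4\theta\delta^2\le C\le P\le\Delta+4\theta\delta^2,\qquad
Q\le\Delta-4\delta^2+4\theta\delta^2 .
\]
Using $1\le\Delta\le2$ and $\theta\le1/4$, we obtain
\begin{equation}
\frac CP\ge1-8\theta\delta^2,\qquad
\frac QP\le1-\frac{(4-8\theta)\delta^2}{\Delta}\le1-\delta^2 .
\label{rates}
\end{equation}

{\em Step 4: second repetition.}
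Write $\bar x=1-x$. The operator with blocks $B_{\bar x\bar y}$ is also
positive. Define
\begin{equation}
G_{xy}\propto(B_{xy}\otimes B_{\bar x\bar y})^{\otimes J},\qquad
\chi_a\propto(\phi_a\otimes\phi_{\bar a})^{\otimes J},
\end{equation}
on $n=2Jm$ signals, with one common factor that gives $\tr\,G=1$ and one that
makes the decoder a contraction.
The blocks of $G$ are tame, and its diagonal blocks are preparable.
By the product rule, up to a positive factor, $\Gamma(G,\chi)$ has the
diagonal $(P^{2J},Q^{2J},Q^{2J},P^{2J})$ and the entry
$\Gamma_{00,11}=C^{2J}$. Its fidelity with $\Phi$ is
\begin{equation}
\frac{1+(C/P)^{2J}}{2\,[1+(Q/P)^{2J}]}
\ge1-\frac{1-(C/P)^{2J}}2-(Q/P)^{2J}
\ge1-8J\theta\delta^2-e^{-2J\delta^2},
\end{equation}
where the last step uses Eq.~(\ref{rates}).
Take $J=\lceil\ln(1/\theta)/(2\delta^2)\rceil$. Since $\delta^2\le1/2$, the
fidelity is at least $1-\theta\,[4\ln(1/\theta)+5]$.
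This bound does not depend on $\delta$, and it tends to one as
$m\to\infty$. \hfill$\Box$

\section{A quantum cryptographic network}
\label{network}

We now let $N\ge2$ users obtain a common key through one center.
They have trusted sources, private randomness and an authenticated public
channel. Eve controls the links and the center. She receives the signals
without noise, acts jointly on all of them, and may keep a quantum system.
An honest center receives the signals through the links, and its own
operations are ideal.

The {\em security error} is the sum of two terms. The first is the
probability that the users finish with different keys. The second is
$\frac12\|\rho_{SE}-\rho_{\rm unif}\otimes\rho_E\|_1$, where $S$ is the key of
user~1, $E$ is everything Eve holds, and $\rho$ is the unnormalized state on
the event that there is no abort.
A key is {\em attainable} if there is a sequence of protocols, with key length
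proportional to the number of signals, such that the security error tends to
zero uniformly over all attacks and the abort probability tends to zero with
the given links and an honest center.

Suppose that each user $u$ has an $\eta$-code $(G^u,\chi^u)$.
A {\em round} consists of one block from each user. The honest center
applies the decoder to each block, and projects the $N$ resulting qubits onto
the GHZ state $(\ket{0\cdots0}+\ket{1\cdots1})/\sqrt2$.
It {\em accepts} the round if all these operations succeed.
For $N=2$ the last operation is a projection onto a Bell state.

If the decoded pairs were exactly $\Phi$, the projection would succeed with
probability $2^{-N}$ and would leave $R_1,\ldots,R_N$ in the GHZ state.
By continuity we can fix $\eta$ so that, on the input $\bigotimes_uG^u$, a
round is accepted with a probability $p>0$ and leaves these qubits in a state
$\omega$ with GHZ fidelity at least $0.99$.

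For each user, let $f_0,f_1\ge0$ be weights of $G_{00},G_{11}$, let $g$ be a
real weight of $G_{01}+G_{10}$, and let $L=\sup(f_0+f_1+|g|)$.
Set $\lambda=p/\prod_uL_u>0$.
All of this is fixed before the center acts on the signals.
The protocol with $M$ rounds is the following.
\begin{itemize}
\item Each user deposits $M$ blocks of independent random letters, and keeps
a private record of them.
\item The center announces the set ${\cal A}$ of accepted rounds. The users
confirm to one another that they received the same set.
\item Each user labels each block at random, according to its string $s$.
With probability $f_x(s)/L$ it is a {\em key} block with bit $x$.
With probability $|g(s)|/L$ it is a {\em test} block, whose sign is that of
$g(s)$. Otherwise it is discarded. The user announces the type of every block
and the sign of every test block, but neither $s$ nor $x$.
\item Let $K$ be the number of accepted rounds in which all blocks are key
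blocks. Their bits are the raw keys. Let $W_{\rm test}$ be the sum of the
product of the $N$ signs, over the accepted rounds in which all blocks are
test blocks. The users abort unless
\begin{equation}
0.99\lambda M\le K\le1.01\lambda M,\qquad W_{\rm test}\ge0.97\lambda M .
\label{test}
\end{equation}
\item User 1 announces a random two-universal hash function with
$\lfloor0.2\lambda M\rfloor$ output bits, and its value on her raw key.
Every other user adopts a string with this value within Hamming distance
$0.02K$ of his own raw key. If there is none, the users abort.
\item A second public two-universal hash function compresses the strings to
$\ell=\lfloor0.5\lambda M\rfloor$ bits.
\end{itemize}

The deposit does not depend on the code or on the future partners.
As in Ref.~\cite{BHM}, $N$ deposits therefore serve all groups of users.

\begin{theorem}\label{secthm}
Against every attack, the security error of this protocol is at most
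\begin{equation}
2e^{-\lambda^2M/40000}+2^{-0.04\lambda M}+N\,2^{1-0.05\lambda M}.
\label{error}
\end{equation}
With the given links and an honest center, the abort probability is
exponentially small in $M$.
\end{theorem}

The test by signed combinations of prepared states follows the idea of
Refs.~\cite{Branciard,Tamaki}. The passage from phase errors to secrecy
follows Refs.~\cite{Koashi,BF}. We give the full argument, which does not
depend on the dimension of the signals.

\medskip\noindent{\em Proof.}
Let $\varsigma_\pm$ and $\varsigma_\emptyset$ be the unnormalized states of a
block that is labeled as a test with sign $\pm$, or is discarded.
The unnormalized state of a key block with bit $x$ is $G_{xx}/L$, and
\begin{equation}
\varsigma_+-\varsigma_-=\frac{G_{01}+G_{10}}L=\frac{\tr_R[(X\otimes I)G]}L .
\label{match}
\end{equation}
The labels are private until ${\cal A}$ is announced, and $s$ is never used
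after labeling. We may therefore suppose that each block is created together
with a label register and a qubit $R$, in the state
\[
\Omega=\ket{{\rm key}}\bra{{\rm key}}\otimes\frac GL
+\sum_{r=+,-,\emptyset}\ket r\bra r\otimes\ket0\bra0_R\otimes\varsigma_r ,
\]
and that the raw bit is obtained later by measuring $Z$ on $R$.

{\em The test bounds the phase errors.}
Imagine that, in the $K$ key rounds, all users measure $X$ instead of $Z$.
Let $W$ be the sum over these rounds of the product of their $N$ results.
A round in which the product is $-1$ is a {\em phase error}.
Then $W_{\rm test}-W=\sum_{i\in{\cal A}}O_i$, where $O_i$ is the observable
\[
O=\bigotimes_u\bigl(\ket+\bra+-\ket-\bra-\bigr)_u\otimes I
-\bigotimes_u\bigl(\ket{{\rm key}}\bra{{\rm key}}\otimes X\bigr)_u
\]
on the users' registers in round $i$. Here $\ket\pm$ are the test labels.
The two terms have orthogonal supports, so the spectrum of $O$ lies in
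$\{-1,0,1\}$.

Let $\Omega_*=\bigotimes_u\Omega_u$, and let $\tr'$ be the trace over the
users' registers. Equation~(\ref{match}) gives $\tr'[O\Omega_*]=0$, as an
operator on the signals. For $\zeta>0$ we have
$e^{\zeta O}\le\cosh\zeta+O\sinh\zeta$, and so
\begin{equation}
0\le\tr'[e^{\zeta O}\Omega_*]\le\cosh\zeta\;\tr'[\Omega_*].
\label{opineq}
\end{equation}
Whatever Eve does, the announcement ${\cal A}$ is the outcome of a measurement
$\{E_{\cal A}\}$ on all the signals. Inequalities between positive operators
are preserved by tensor products, so
\begin{eqnarray*}
\bigl\langle e^{\zeta(W_{\rm test}-W)}\bigr\rangle
&=&\sum_{\cal A}\tr\Bigl[E_{\cal A}
\bigotimes_{i\in{\cal A}}\tr'[e^{\zeta O}\Omega_*]
\bigotimes_{i\notin{\cal A}}\tr'[\Omega_*]\Bigr]\\
&\le&(\cosh\zeta)^M\le e^{M\zeta^2/2}.
\end{eqnarray*}
Take $\zeta=0.01\lambda$. By Markov's inequality, the event
$W_{\rm test}-W\ge0.01\lambda M$ has probability at most
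$\epsilon=e^{-\lambda^2M/20000}$.
Outside this event, Eq.~(\ref{test}) implies $W>0.96\lambda M$.
The number of phase errors is then $(K-W)/2<0.025\lambda M<0.03K$.

{\em Few phase errors imply secrecy.}
Let $c$ denote ${\cal A}$ and the announced labels.
For each $c$ that satisfies Eq.~(\ref{test}), let $\Psi_c$ purify the
unnormalized state of Eve and of the qubits $R$ of the key rounds.
Let $\Pi_c$ project onto at most $0.03K$ phase errors.
We have shown that $\sum_c\|(I-\Pi_c)\Psi_c\|^2\le\epsilon$.
Replacing every $\Psi_c$ by $\Pi_c\Psi_c$ thus changes the state by at most
$2\sqrt\epsilon$ in trace norm. It changes the secrecy term by at most
$2\sqrt\epsilon$, which is the first term of Eq.~(\ref{error}).

After this replacement, consider the joint state of Eve and the raw key $r$ of
user~1. It is unaffected if the other users measure $X$.
For each of their outcomes, the remaining vector has the form
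$\sum_{w\in{\cal W}}\ket{w}_X\ket{e_w}$, where $\ket w_X$ is an $X$-basis
string of user~1. The set ${\cal W}$ is a Hamming ball of size at most
$2^{Kh(0.03)}\le2^{0.2K}$, where $h$ is the binary entropy.
The $Z$ outcome $r$ leaves the vector
$\ket{e'_r}=2^{-K/2}\sum_w(-1)^{r\cdot w}\ket{e_w}$.
The Cauchy--Schwarz inequality gives
\[
\ket{e'_r}\bra{e'_r}\le2^{-0.8K}\sum_w\ket{e_w}\bra{e_w}.
\]
Summing over the outcomes of the other users and tracing out the purifying
system, we get $\rho_{rE|c}\le2^{-0.8K}I\otimes\rho_{E|c}$.

We use the leftover hash lemma in the following form~\cite{Renner,BFS}.
If a possibly subnormalized state with classical $r$ satisfies
$\rho_{rE}\le2^{-k}I\otimes\varrho_E$, with $\varrho_E\ge0$, then two-universal
hashing of $r$ to $\ell$ bits leaves a secrecy term of at most
$\frac12\,2^{(\ell-k)/2}\,\tr\,\varrho_E$.
Announcing the first hash value lowers $k$ by at most $0.2\lambda M$.
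Restricting to the event that no user aborts only decreases the operator
$\rho_{rE}$. We can thus take $k=0.792\lambda M-0.2\lambda M$ for every $c$.
Summing over $c$ gives the second term of Eq.~(\ref{error}).

{\em Correctness.}
Each user searches a ball of at most $2^{Kh(0.02)}\le2^{0.143\lambda M}$
strings. The hash function is independent of the raw keys, so a given wrong
string has the announced value with probability at most $2^{1-0.2\lambda M}$.
The union bound gives the last term.

{\em The honest case.}
The rounds are now independent and identically distributed.
The mean of $K$ is $\lambda M$. By Eq.~(\ref{match}), the mean of
$W_{\rm test}$ is $\lambda M\,\tr(\omega X^{\otimes N})\ge0.98\lambda M$.
The raw bits are distributed as $Z$ measurements on $\omega$, so a bit of any
user differs from that of user~1 with probability at most $0.01$.
By Hoeffding's inequality, Eq.~(\ref{test}) holds and every search succeeds,
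except with exponentially small probability. \hfill$\Box$
\medskip

In the other direction we need only the known obstruction~\cite{CLL}.

\begin{proposition}\label{cut}
Suppose that the users and centers can be divided into two sides, each
containing a user, so that every link between the sides is entanglement
breaking. Then no key is attainable, even if the users are fully quantum.
\end{proposition}

\noindent{\em Proof.}
Eve implements those links by measuring and preparing, keeps the outcomes, and
lets everything else run honestly. The abort probability is the honest one.
Given her outcomes and the public discussion, the two sides hold a product
state at all times. The keys of two users on opposite sides are therefore
conditionally independent. Eve samples a string from the conditional
distribution of one key. It equals the other key as often as the two keys agree
with each other, that is, with probability tending to one.
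Secrecy bounds this probability by $2^{-\ell}+o(1)$, a contradiction.
\hfill$\Box$
\medskip

The same attack gives the third row of Table~\ref{tab}.
Two depolarizing links with $v\le1/\sqrt3$ map every positive two-qubit
operator to a separable one~\cite{MZ}, and they are self-adjoint.
A measurement on one signal from each user therefore has separable elements
when it is referred back to the inputs. Eve can refine it to a measurement with
product elements, and then the users are again independent given her record.

\section{Implementations}
\label{impl}

It remains to find seeds. We do so for two kinds of equipment.
\begin{itemize}
\item A {\em qubit user} has a finite alphabet of pure qubit states, each used
with positive probability, whose Bloch vectors do not lie in one plane.
The link is any channel with an output of dimension two or three, the third
level allowing for loss.
Examples are the six-state alphabet, and the four states obtained from BB84 by
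replacing one state with an eigenstate of $Y$.
\item A {\em laser user} sends coherent states $\ket\alpha$, with the
distribution $e^{-|\alpha|^2/V}/(\pi V)$ for any fixed $V>0$.
The link is a phase-insensitive Gaussian channel with transmissivity $\tau>0$.
It maps $\ket\alpha$ to a thermal state of mean photon number $\nu$, displaced
by $\sqrt\tau\alpha$.
\end{itemize}

\begin{theorem}\label{main}
Any number of qubit users and laser users of one untrusted center can attain a
common key if and only if none of their links is entanglement breaking.
For a depolarizing link with error rate $q\le1/2$ the condition is $q<1/3$.
For a Gaussian link it is $\nu<\tau$, that is, an excess noise $2\nu/\tau$ below
two shot-noise units, at any loss.
\end{theorem}

\noindent{\em Proof.}
If one link is entanglement breaking, apply Proposition~\ref{cut} with its
user alone on one side. Otherwise, by Theorems~\ref{codethm} and~\ref{secthm},
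it suffices to give a seed for each user.

For a qubit user, the alphabet spans all $2\times2$ matrices, so every operator
is tame. Choose a letter $\ket a$ of the alphabet, and let $H$ be the projector
onto $(\ket0\ket a+\ket1\ket{a^\perp})/\sqrt2$.
Then $H_{00}=\ket a\bra a/2$ is preparable.
The Choi state $({\rm id}\otimes{\cal N})(H)$ is entangled if and only if
${\cal N}$ is not entanglement breaking~\cite{HSR}.
In dimensions $2\times2$ and $2\times3$, a state is entangled if and only if
its partial transpose is not positive~\cite{HHH96}. Hence there is a seed.
For a depolarizing link the Choi state is entangled exactly when $v>1/3$.

For a laser user, a link with $\nu\ge\tau$ is entanglement breaking: measure by
heterodyne detection, and on the outcome $\beta$ prepare a thermal state with
$\nu-\tau$ photons, displaced by $\sqrt\tau\beta$.
So let $\nu<\tau$, and choose $0<\nu_0<V$ with $\nu'=\nu+\tau\nu_0<\tau$.
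Let ${\cal E}$ be the Gaussian channel with transmissivity one and noise
$\nu_0$, so that
\[
{\cal E}(\ket\beta\bra\beta)=\int\frac{d^2\alpha}{\pi\nu_0}\,
e^{-|\alpha-\beta|^2/\nu_0}\,\ket\alpha\bra\alpha .
\]
Put $H_{xy}={\cal E}(\ket x\bra y)$, where $\ket0$ and $\ket1$ are
photon-number states. Then $H$ is positive, because ${\cal E}$ is completely
positive. The operators $\ket x\bra y$ are the coefficients of
$\beta^x\bar\beta^y$ in $e^{|\beta|^2}\ket\beta\bra\beta$.
The weights of $H_{00},H_{01},H_{10},H_{11}$ are therefore
$(V/\nu_0)\,e^{-|\alpha|^2(1/\nu_0-1/V)}$ multiplied by
\[
1,\qquad\frac\alpha{\nu_0},\qquad\frac{\bar\alpha}{\nu_0},\qquad
1-\frac1{\nu_0}+\frac{|\alpha|^2}{\nu_0^2},
\]
respectively. All four are bounded, and the first is positive.

The channel ${\cal N}\circ{\cal E}$ has the parameters $(\tau,\nu')$.
Its output $\rho_\beta$ on the input $\ket\beta$ satisfies
\[
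\bra0\rho_\beta\ket0=\frac{e^{-\tau|\beta|^2/(1+\nu')}}{1+\nu'},\qquad
\bra0\rho_\beta\ket1=\frac{\sqrt\tau\,\bar\beta}{1+\nu'}\bra0\rho_\beta\ket0,
\qquad\bra1\rho_0\ket1=\frac{\nu'}{(1+\nu')^2}.
\]
Take $\psi_0=\ket0$ and $\psi_1=\ket1$. Extracting coefficients as before, we
find
\[
\Gamma_{00,11}=\frac{\sqrt\tau}{(1+\nu')^2},\qquad
\Gamma_{01,01}=\frac{\nu'}{(1+\nu')^2},\qquad
\Gamma_{10,10}=\frac{1+\nu'-\tau}{(1+\nu')^2}.
\]
Thus
$|\Gamma_{00,11}|^2-\Gamma_{01,01}\Gamma_{10,10}=(\tau-\nu')/(1+\nu')^3>0$,
which is Eq.~(\ref{seed}). \hfill$\Box$
\medskip

Mele, Lami and Giovannetti~\cite{MLG} reached the limit $\nu<\tau$ on a single
link, by distilling entanglement from non-classical inputs.
Theorem~\ref{main} reaches it on every link at once, with coherent states and
an untrusted center.

The condition on the qubit alphabet cannot be dropped. In particular, the four
states of Ref.~\cite{BHM} do have to be changed.

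\begin{proposition}\label{plane}
Suppose that a user only sends qubit states whose Bloch vectors lie in a plane
at distance $d\le1$ from the origin, through a depolarizing link with
$0\le v\le1/\sqrt{4+d^2}$. Then no key is attainable.
Thus every coplanar alphabet fails at $q=(5-\sqrt5)/10<1/3$, and the BB84
alphabet fails at $q=1/4$.
\end{proposition}

\noindent{\em Proof.}
Rotate the plane to $z=d$. On this plane the link agrees with the map
$(x,y,z)\mapsto(vx,vy,vd)$, whose Choi matrix is
\[
\frac14\bigl[I\otimes I+vd\,I\otimes Z+v(X\otimes X-Y\otimes Y)\bigr].
\]
This matrix and its partial transpose both have the eigenvalues $(1\pm vd)/4$
and $(1\pm v\sqrt{4+d^2})/4$, which are nonnegative.
The map is therefore an entanglement-breaking channel~\cite{HSR,HHH96}.
Substituting it for the link changes nothing that the honest parties see, and
Proposition~\ref{cut} applies. \hfill$\Box$
\medskip

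The users need no equipment beyond their source, but the cost at the center is
high. As a link approaches the limit, $t$ approaches one and $m$ grows.
Our choice of $\delta$ is exponentially small in $m$, so the block length is
exponentially large in $m$. The rate, which is $\lambda/2$ bits per round,
contains products over the whole block. We have not tried to optimize it, and
we do not propose the construction as a practical one.

\section{World-wide network of many centers}
\label{www}

Biham, Huttner and Mor also considered many centers that teleport the deposits
to one another. Let each user be attached to one center, and let some pairs of
centers be joined by memoryless qubit-to-qubit channels.
Call a link or channel {\em live} if it is not entanglement breaking.
None of the centers is trusted.

\begin{theorem}\label{many}
A group of qubit users and laser users can attain a common key if and only if
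all their links are live and their centers are connected to one another by
paths of live channels. The condition is the same for fully quantum users.
\end{theorem}

\noindent{\em Proof.}
If the condition fails, take as one side either a user whose link is not live,
or one connected component of the centers together with its users.
Proposition~\ref{cut} then excludes a key.

Suppose that the condition holds. The Choi state of a live channel is an
entangled two-qubit state. From finitely many copies of such a state, two
centers can obtain with positive probability a pair that is as close to $\Phi$
as they wish~\cite{HHH97}. In each round the centers decode the blocks of their
own users. They use fresh pairs of this kind to teleport the decoded qubits to
one center, which performs the GHZ projection. The round is rejected if any
step fails. For sufficiently good codes and pairs, we again have $p>0$ and a
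state $\omega$ with GHZ fidelity at least $0.99$, and each round uses every
channel a fixed number of times.
These are the only properties of the honest center that were used in
Theorem~\ref{secthm}. Its security bound applies unchanged, since all the
centers together are part of Eve. \hfill$\Box$
\medskip

The tolerable noise on a link thus depends neither on the number of centers nor
on the noise of the other links.

\section{Summary and Discussion}
\label{summary}

We have found the exact noise threshold of a network whose users only prepare
non-coplanar qubit states or coherent states, and whose centers are untrusted.
It is the entanglement-breaking limit of each separate link, the same as for
fully quantum users. For passive depolarizing memories, this doubles the
storage time allowed by the upper bound for measurements on pairs.
The reason is that a code for key distribution needs only two preparable
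codewords. The coherence between them has to be recovered by the center and
tested by the users, but it never has to be prepared.

Three questions remain open. The first is the best rate near the threshold, and
whether small blocks already improve on measurements of pairs.
The second is the exact threshold for the unchanged BB84 alphabet, for which
Proposition~\ref{plane} gives the upper bound $1/4$.
The third concerns links of higher dimension. Our theorems cover every link
that has a seed, but we do not know whether preparing product states is enough
for every link that allows entanglement distillation.

\end{document}
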